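\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Nr}{\mathscr{N}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
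\newtheorem{assum}[thm]{Assumption}

\title{\sc Finite speed of propagation and instantaneous shrinking of the support for a damped nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the support of the solutions to the Schr\"odinger equation in $\R^N$ with a sublinear damping of power $m\in(0,1).$ Let $s_\star=\frac1{1-m}+\frac N4.$ If $s_\star<2,$ we prove that the $H^2$-solutions have a finite speed of propagation and that, without source, every initial datum in $L^2$ gives a solution which is compactly supported at each positive time. If $s_\star>2,$ we show that an $H^2$-solution with compactly supported data may have an unbounded support. We find the optimal exponents for the growth of the support and, when $N\le3,$ for the decay at infinity. For $N\le3$ and any $m,$ we also prove that every $L^2$-solution without source becomes instantaneously an $H^2$-solution.
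\end{abstract}

\tableofcontents

\section{Introduction and outline of the method}

This paper is concerned with the damped Schr\"odinger equation
\begin{gather}
\label{nls}
\vi u_t+\Delta u+a|u|^{m-1}u=f(t,x)\ \text{ in }(0,\infty)\times\R^N,\qquad u(0)=u_0,
\end{gather}
where $0<m<1$ and $a$ lies in a cone of the upper half-plane (Assumption~\ref{ass}). In a parabolic equation, a sublinear absorption has three classical effects. Solutions vanish in finite time. A compactly supported datum keeps a bounded support, which is called finite speed of propagation. Finally, a datum with unbounded support may give a solution with compact support for every $t>0,$ which is called instantaneous shrinking. See Evans and Knerr~\cite{EK} and Antontsev, D\'iaz and Shmarev~\cite{ADS}. For the Schr\"odinger equation, the first effect was discovered by Carles and Gallo~\cite{CG} and developed by Carles and Ozawa~\cite{CO} and by B\'egout and D\'iaz~\cite{BD20,BD22}. Our starting point is the paper of B\'egout~\cite{B}, who solves~\eqref{nls} in $L^2,$ $H^1$ and $H^2$ and proves extinction of the $H^2$-solutions for $N\le3.$

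\medskip\noindent
Our subject is the two other effects. The search for solutions with compact support is the theme of a series of papers by B\'egout and D\'iaz. Their note~\cite{BD06} announces that, under a sign condition on the coefficient, compactly supported data give compactly supported solutions. The detailed papers which followed treat the stationary equation~\cite{BD12}, solitary waves~\cite{BD25a} and self-similar solutions~\cite{BD14,BD25b}, and in each case the problem is reduced to an elliptic one. Antontsev, Dias and Figueira~\cite{ADF} obtain localization for the complex Ginzburg--Landau equation, but the Schr\"odinger case is excluded. These works use local energy methods, in which the flux through a sphere is controlled by $\int|\nabla u|^2.$ There is no such term in the mass balance of~\eqref{nls}, and we know of no complete proof of localization for its Cauchy problem.

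\medskip\noindent
We show that the answer is governed by the number
\begin{gather}
\label{star}
s_\star=\frac1{1-m}+\frac N4.\qquad\text{We also set }\ \gamma=\frac1{s_\star}\in(0,1).
\end{gather}
If $s_\star<2$ then both effects occur, and instantaneous shrinking holds for all $u_0\in L^2(\R^N)$ when $f=0.$ If $s_\star>2$ then both fail in the class of the $H^2$-solutions of~\cite{B}. So, for our coefficients, a statement like the one announced in~\cite{BD06} requires a restriction on $m$ and $N.$ For $m\ge\frac9{10},$ finite speed of propagation fails even for some $u_0\in\Dr(\R^N)$ with $f=0.$

\medskip\noindent
Here is the reason for this threshold. When $f=0,$ the equation is invariant under
\begin{gather}
\label{scale}
u^\tau(t,x)=\tau^{-\frac1{1-m}}u(\tau t,\sqrt\tau x),\quad\text{and}\quad\|u^\tau(t)\|_{L^2}=\tau^{-s_\star}\|u(\tau t)\|_{L^2}.
\end{gather}
A wave packet of $L^2$-norm $\eps$ can therefore live for a time $\eps^\gamma.$ By Galilean invariance, this time does not depend on its velocity. A bound in $H^s$ allows a velocity $\eps^{-1/s},$ so the packet travels a distance $\eps^{\gamma-1/s}.$ As $\eps\searrow0,$ this tends to $0$ if $s>s_\star$ and to infinity if $s<s_\star.$

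\medskip\noindent
To make a proof of this, we show that if the $L^2$-norm of $u$ in a region is at most $\eps,$ then after a time $C\eps^\gamma$ it is at most $\frac\eps2$ at depth $C\eps^{\gamma-1/s}$ inside the region, and we iterate. The exact exponent $\gamma$ is essential. The Gagliardo--Nirenberg inequality used in~\cite{CG,CO,B} gives the smaller exponent $(1-m)(1-\frac N4),$ which never exceeds $\frac12$ when $N\ge2.$ We use dispersion instead. The damping is weak where $|u|$ is large, so we must rule out concentration of the mass on a small set. The Strichartz estimates do not give this directly, because the mass does not control $|u|^m$ in a dual Strichartz space. Our substitute is a linear estimate for $N\le3$: a square integrable solution of the Schr\"odinger equation with a \emph{bounded} source belongs to $L^q$ for some $q>2$ (Theorem~\ref{thmlin}). It rests on a weighted inequality of Carbery, Iliopoulou and Wang~\cite{CIW}, which comes from the refined decoupling of Guth, Iosevich, Ou and Wang~\cite{GIOW}, and on the bilinear estimate of Tao~\cite{T}.

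\medskip\noindent
For $u_0\in L^2$ there is no bound on the velocity, and we first need a regularizing effect. We apply the linear estimate to the difference of two solutions. It shows that if $u$ is $\eps$-close to $v$ in $L^2$ then, at most times, $|u|\le C|v|$ up to an error $\eps^{1+c}$ in $L^2.$ Thus $u$ inherits the decay at infinity of a good approximation $v,$ with a better precision than that of the approximation. The pseudo-conformal transformation turns decay into regularity, a classical principle (see Hayashi, Nakamitsu and Tsutsumi~\cite{HNT}). This provides a better approximation, and we iterate again.

\medskip\noindent
Let us fix the notation. Spaces are over $\R^N$ unless otherwise stated, $\|\cdot\|$ is the norm of $L^2(\R^N),$ $(\vphi|\psi)=\int\vphi\ovl\psi\dd x,$ and the Fourier transform is unitary. We write $B_R=B(0,R)$ and $g(z)=|z|^{m-1}z,$ with $g(0)=0.$ We recall that
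\begin{gather}
\label{hol}
|g(z_1)-g(z_2)|\le C|z_1-z_2|^m.
\end{gather}
We fix an even mollifier $\rho_h$ supported in $B_h,$ and a function $\zeta\in\Dr(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\ovl{B_1}.$ The letters $C$ and $c$ stand for positive constants which may change from line to line and may always depend on $N,$ $m$ and $a.$

\medskip\noindent
The positive results are stated in Section~\ref{secpos} and the negative ones in Section~\ref{secneg}. Section~\ref{seclin} contains the linear estimate. Localization is proved in Section~\ref{secloc}, the regularizing effect in Section~\ref{secreg} and optimality in Section~\ref{secopt}.

\section{Compactness of the support and regularizing effect}
\label{secpos}

Throughout the paper, we work under the hypothesis of~\cite{B}.

\begin{assum}
\label{ass}
We have $0<m<1$ and $2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|,$ the inequality being strict when $\Re(a)\ge0.$ In particular, $\Im(a)>0.$
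\end{assum}

\noindent
Let $D=H^2\cap L^{2m}=\{\vphi\in H^2;\ g(\vphi)\in L^2\}.$ We take the following facts from~\cite{B}, with the numbering of the arXiv version.
\begin{enumerate}[(P1)]
\item
(Remark~2.3 and Theorem~2.4.) For $u_0\in L^2$ and $f\in L^1_\loc([0,\infty);L^2),$ problem~\eqref{nls} has a unique weak solution. It belongs to $C([0,\infty);L^2)\cap L^{m+1}_\loc([0,\infty);L^{m+1})$ and satisfies the equation in the sense of distributions. When $f=0,$ we denote it by $S(t)u_0.$
\item
(Theorem~2.6.) If $u_0\in H^1$ then $\|\nabla S(t)u_0\|\le\|\nabla u_0\|.$
\item
(Theorem~2.7.) If $u_0\in D$ and $f\in W^{1,1}((0,\infty);L^2)$ then $u$ is an $H^2$-solution. It is bounded in $H^2\cap L^{2m}$ on $[0,\infty)$ and $\|u_t(t)\|\le\|\Delta u_0+ag(u_0)-f(0)\|+\int_0^t\|f_t\|\dd\sigma,$ for almost every $t>0.$
\item
(Theorem~4.1 and Lemmas~4.2 and 4.4.) The map $z\mapsto\Delta z+ag(z)+\vi z$ sends $D$ onto $L^2.$ There is $b\in\C$ with $\Im(b)<0$ such that $\Re\big(\vi ab\,(g(z)|\Delta z)\big)\ge0$ for all $z\in D.$
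\end{enumerate}
By Lemma~\ref{lemid} below, the properties listed in (P1) characterize the weak solution.

\begin{thm}[\textbf{Finite speed of propagation}]
\label{thmfsp}
Let $s_\star<2.$ Let $K\subset\R^N$ be a closed set containing $\supp u_0$ and $\supp f(t)$ for all $t\ge0.$ Suppose that we are in one of the two cases below.
\begin{enumerate}[$1)$]
\item $s=2,$ $u_0\in D$ and $f\in W^{1,1}((0,\infty);L^2).$
\item $s_\star<s<2,$ $u_0\in H^s,$ $f=0$ and $K$ is compact.
\end{enumerate}
Then there is a constant $C,$ depending on the data, such that for all $t\ge0,$
\begin{gather*}
\supp u(t)\subset\Big\{x\in\R^N;\ \dist(x,K)\le C\min\{t,1\}^{1-\frac{s_\star}s}\Big\}.
\end{gather*}
\end{thm}

\noindent
In the next two results, nothing is assumed about the support of $u_0.$

\begin{thm}[\textbf{Behavior at infinity of the $\boldsymbol{H^2}$-solutions}]
\label{thminf}
Let $N\le3,$ $u_0\in D$ and $f\in W^{1,1}((0,\infty);L^2),$ with $\supp f(t)$ contained in a fixed ball. Let $0<t_0<T.$ Then for all $R$ large enough,
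\begin{gather*}
\sup_{t_0\le t\le T}\|u(t)\|_{L^2(|x|>R)}\le
\begin{cases}
0,&\text{if }s_\star<2,\\
Ce^{-cR},&\text{if }s_\star=2,\\
CR^{-\frac{2s_\star}{s_\star-2}},&\text{if }s_\star>2,
\end{cases}
\end{gather*}
where $C$ and $c$ do not depend on $R.$
\end{thm}

\begin{thm}[\textbf{Regularization and instantaneous shrinking of the $\boldsymbol{L^2}$-solutions}]
\label{thmreg}
Let $N\le3,$ $f=0,$ $u_0\in L^2$ and $t_0>0.$
\begin{enumerate}[$a)$]
\item We have $u(t_0)\in D.$ Hence $u$ is an $H^2$-solution on $[t_0,\infty)$ and the conclusion of Theorem~$\ref{thminf}$ holds.
\item If $s_\star<2$ then there is $R>0$ such that $\supp u(t)\subset B_R$ for all $t\ge t_0.$
\end{enumerate}
\end{thm}

\begin{rmk}
The condition $s_\star<2$ means that $N=1$ and $m<\frac37,$ or $N=2$ and $m<\frac13,$ or $N=3$ and $m<\frac15.$ Part $a)$ of Theorem~\ref{thmreg} holds for all $m\in(0,1).$ It is false for the linear equation $m=1.$
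\end{rmk}

\section{Optimality and loss of the compact support}
\label{secneg}

In this section $N\ge1$ is arbitrary. A property is called \emph{generic} in a Banach space if it holds outside a countable union of closed sets with empty interior. By Baire's theorem, it then holds on a dense set. We denote by $\varrho(t)\in[0,\infty]$ the supremum of $|x|$ over $\{0\}\cup\supp u(t).$

\begin{thm}[\textbf{Optimality of the range of $\boldsymbol m$ and $\boldsymbol N$}]
\label{thmopt2}
Let $s_\star>2,$ $k>\frac{2s_\star}{s_\star-2},$ $T>0$ and $u_0=0.$ For a generic $f\in W^{1,1}((0,\infty);L^2(B_1)),$ extended by $0$ outside $B_1,$ the $H^2$-solution satisfies
\begin{gather*}
\limsup_{R\to\infty}R^k\|u(T)\|_{L^2(|x|>R)}=\infty.
\end{gather*}
In particular, $\supp u(T)$ is unbounded.
\end{thm}

\begin{thm}[\textbf{Optimality of the regularity and of the growth}]
\label{thmopt1}
Let $s>0,$ $1-\frac{s_\star}s<\alpha<\frac12$ and $f=0.$ For a generic $u_0$ in $\{\vphi\in H^s;\ \supp\vphi\subset\ovl{B_1}\},$
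\begin{gather*}
\limsup_{t\searrow0}\,t^{-\alpha}(\varrho(t)-1)=\infty.
\end{gather*}
In particular, if $s<s_\star$ then generically $\limsup_{t\searrow0}\varrho(t)=\infty.$
\end{thm}

\noindent
One could hope to avoid the restriction on $m$ by taking smoother data. This is not possible in general, because the nonlinearity creates high frequencies where $u$ vanishes.

\begin{thm}[\textbf{A smooth counterexample}]
\label{thmopt3}
Let $\frac9{10}\le m<1,$ $f=0$ and $u_0(x)=x_1e^{-1/(1-|x|^2)}\one_{B_1}(x),$ so that $u_0\in\Dr(\R^N).$ Then $\limsup_{t\searrow0}\varrho(t)=\infty.$
\end{thm}

\begin{rmk}
Theorems~\ref{thmfsp} and \ref{thmopt2} decide whether all the $H^2$-solutions with compactly supported data have a compact support, except for the three pairs $(N,m)=(1,\frac37),(2,\frac13),(3,\frac15).$ For these $s_\star=2,$ and we only obtain exponential decay. When $f=0$ and $s_\star\ge2,$ we do not know whether the support is compact at a fixed positive time, since Theorems~\ref{thmopt1} and \ref{thmopt3} concern the limit $t\searrow0.$ We do not treat the case $m=0,$ nor the regularizing effect for $N\ge4.$
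\end{rmk}

\section{A dispersive estimate for bounded sources}
\label{seclin}

Let $\Sigma=(0,1)\times\R^N.$ The aim of this section is the following result.

\begin{thm}
\label{thmlin}
Let $N\le3.$ There are $q>2$ and $C>0,$ depending only on $N,$ such that if $w\in C([0,1];L^2)$ satisfies $\vi w_t+\Delta w=F+G$ in $\Dr'(\Sigma)$ then
\begin{gather*}
\|w\|_{L^q(\Sigma)}\le C\big(\|w\|_{L^\infty((0,1);L^2)}+\|F\|_{L^\infty(\Sigma)}+\|G\|_{L^\infty((0,1);L^2)}\big).
\end{gather*}
\end{thm}

\noindent
We use two known estimates, valid for all $N\ge1.$ The first is Theorem~1.2 of~\cite{CIW}, for the paraboloid and a weight which is a characteristic function. Let $\eps>0,$ let $\mathcal B\subset\R^{1+N}$ be a ball of radius $R\ge1,$ let $E'\subset\R^{1+N}$ be measurable and let $\supp\widehat\vphi\subset\ovl{B_1}.$ Then
\begin{gather}
\label{ciw}
\iint_{E'\cap\mathcal B}|e^{\vi t\Delta}\vphi|^2\le C_\eps R^\eps\sup_{\Theta'}|E'\cap\Theta'|^\frac2{N+2}\,\|\vphi\|^2,
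\end{gather}
where $\Theta'$ runs over the cylinders of length $R$ and radius $\sqrt R$ whose axis is parallel to a vector $(1,2\xi)$ with $|\xi|\le1.$ The second is Corollary~1.3 of~\cite{T}, combined with Galilean invariance. Let $r>\frac{N+3}{N+1}.$ If the supports of $\widehat{\vphi_1}$ and $\widehat{\vphi_2}$ lie in one ball of radius $4\sqrt Nk$ and are at distance at least $k$ from each other, then
\begin{gather}
\label{tao}
\|e^{\vi t\Delta}\vphi_1\,e^{\vi t\Delta}\vphi_2\|_{L^r(\R^{1+N})}\le C_rk^{N-\frac{N+2}r}\|\vphi_1\|\|\vphi_2\|.
\end{gather}
We call \emph{tube} any set $\{(t,x)\in\Sigma;\ |x-y-tv|\le1\},$ with $y,v\in\R^N.$ We first replace the loss in frequency in~\eqref{ciw} by a loss in the measure of the set.

\begin{lem}
\label{lemthin}
Let $\eps,\beta>0$ and $V\ge1.$ Let $E\subset\Sigma$ satisfy $|E|\le V$ and $|E\cap\Theta|\le\beta$ for every tube $\Theta.$ Then for all $\vphi\in L^2,$
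\begin{gather*}
\iint_E|e^{\vi t\Delta}\vphi|^2\le C_\eps\big(V^\eps\beta^\frac2{N+2}+V^{-1}\big)\|\vphi\|^2.
\end{gather*}
\end{lem}

\begin{proof}
\textbf{Step 1: Bounded frequencies.} We claim that if $\widehat\vphi$ is supported in a ball of radius $\Lambda\ge1$ then, for any $\eps'>0,$
\begin{gather}
\label{thin1}
\iint_E|e^{\vi t\Delta}\vphi|^2\le C_{\eps'}\big(\Lambda^{\eps'}\beta^\frac2{N+2}+\Lambda^{-2}\big)\|\vphi\|^2.
\end{gather}
Galilean transformations preserve the measure and the family of tubes, so we may assume that the ball is centered at $0.$ Let $Q\subset\R^N$ be a cube of side $\Lambda$ and let $R=4\Lambda^2.$ The map $(t,x)\mapsto(Rt,\sqrt Rx)$ sends $(0,1)\times Q$ into a bounded number of balls of radius $R.$ The preimage in $\Sigma$ of each cylinder $\Theta'$ is covered by a bounded number of tubes. Hence~\eqref{ciw} gives
\begin{gather}
\label{thin2}
\iint_{E\cap((0,1)\times Q)}|e^{\vi t\Delta}\psi|^2\le C_{\eps'}\Lambda^{\eps'}\beta^\frac2{N+2}\|\psi\|^2,\quad\text{if }\supp\widehat\psi\subset\ovl{B_{2\Lambda}}.
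\end{gather}
Let $k_t$ be the convolution kernel of $e^{\vi t\Delta}\zeta(-\vi\nabla/\Lambda)$ and let $\widetilde k_t=|k_t|\one_{\{|x|\ge8\Lambda\}}.$ By non-stationary phase, $\widetilde k_t(x)\le C_j\Lambda^N(\Lambda|x|)^{-j}$ for all $j$ and $0\le t\le1,$ so that $\|\widetilde k_t\|_{L^1}\le C\Lambda^{-1}.$ Let $Q^*$ be the $8\Lambda$-neighborhood of $Q.$ On $(0,1)\times Q$ we have
\begin{gather*}
|e^{\vi t\Delta}\vphi|\le\big|e^{\vi t\Delta}\zeta(-\vi\nabla/\Lambda)(\one_{Q^*}\vphi)\big|+\widetilde k_t*|\vphi|.
\end{gather*}
We apply~\eqref{thin2} to the first term and sum over a tiling of $\R^N$ by cubes $Q.$ The sets $Q^*$ have bounded overlap, and~\eqref{thin1} follows.

\smallskip\noindent
\textbf{Step 2: General case.} We use the Whitney decomposition, as in Tao, Vargas and Vega~\cite{TVV}. By density, we may assume that $\widehat\vphi$ has compact support. For a dyadic cube $Q$ of frequencies, let $U_Q=e^{\vi t\Delta}\one_Q(-\vi\nabla)\vphi.$ For two dyadic cubes of the same side, write $Q\approx Q'$ if their closures meet, and $Q\sim Q'$ if their closures do not meet but those of their parents do. For any dyadic $\Lambda\ge1,$
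\begin{gather*}
|e^{\vi t\Delta}\vphi|^2=\sum_{\substack{Q\approx Q'\\\text{side }\Lambda}}U_Q\ovl{U_{Q'}}+\sum_{\substack{k\ge\Lambda\\\text{dyadic}}}\ \sum_{\substack{Q\sim Q'\\\text{side }k}}U_Q\ovl{U_{Q'}}.
\end{gather*}
Each cube is related to a bounded number of cubes. Fix $r\in\big(\frac{N+3}{N+1},\frac{N+2}N\big)$ and let $\nu=\frac{N+2}r-N>0.$ We estimate the first sum by~\eqref{thin1}, and the second by H\"older's inequality and~\eqref{tao}. By orthogonality, we get
\begin{gather*}
\iint_E|e^{\vi t\Delta}\vphi|^2\le C_{\eps'}\big(\Lambda^{\eps'}\beta^\frac2{N+2}+\Lambda^{-2}+V\Lambda^{-\nu}\big)\|\vphi\|^2.
\end{gather*}
It remains to take $\Lambda$ comparable to $V^{1+2/\nu}$ and $\eps'=\eps/(1+2/\nu).$
\end{proof}

\noindent
Fix $\chi\in\Dr(\R^N),$ $\chi\ge0,$ such that the functions $\chi_j=\chi(\cdot-j),$ $j\in\Z^N,$ have sum $1.$ Set
\begin{gather*}
\mu(\vphi)=\sup\Big\{\big|(e^{\vi t\Delta}\vphi\,|\,e^{\vi x\cdot\xi}\chi_j)\big|;\ 0\le t\le1,\ j\in\Z^N,\ \xi\in\R^N\Big\}.
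\end{gather*}
The next lemma uses the fact that a tube is determined by two of its points, as does the bush argument of Bourgain~\cite{Bo}.

\begin{lem}
\label{lembush}
For any $\eta>0$ there are $c,C>0$ such that for all $V\ge1,$ all $E\subset\Sigma$ with $|E|\le V$ and all $\vphi\in L^2,$
\begin{gather*}
\iint_E|e^{\vi t\Delta}\vphi|^2\le C\big(V^{-c}\|\vphi\|^2+V^{1+\eta}\mu(\vphi)\|\vphi\|\big).
\end{gather*}
\end{lem}

\begin{proof}
Let $U(t)=e^{\vi t\Delta}\vphi$ and $\beta=V^{-\frac\eta{3N}}.$ As long as some tube meets what is left of $E$ in measure greater than $\beta,$ we remove that tube. This stops after $n\le V/\beta$ steps. Thus $E=E_1\cup E_2,$ where $E_1$ is covered by $n$ tubes and $|E_2\cap\Theta|\le\beta$ for every tube $\Theta.$ Lemma~\ref{lemthin} with $\eps=\frac\eta{3N(N+2)}$ gives $\iint_{E_2}|U|^2\le CV^{-c}\|\vphi\|^2.$

At time $t,$ the sections of the $n$ tubes are $n$ unit balls. Let $W_t$ be the sum of those $\chi_j$ whose support meets one of these balls. It has at most $Cn$ terms and $\one_{E_1}(t,\cdot)\le W_t\le1.$ Therefore,
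\begin{gather}
\label{bush1}
\iint_{E_1}|U|^2\le\int_0^1(W_tU(t)|U(t))\dd t\le\|\Psi\|\|\vphi\|,\quad\text{where }\Psi=\int_0^1e^{-\vi t\Delta}\big(W_tU(t)\big)\dd t.
\end{gather}
We have
\begin{gather*}
\|\Psi\|^2=\int_0^1\!\!\int_0^1\big(e^{\vi(t'-t)\Delta}(W_tU(t))\,\big|\,W_{t'}U(t')\big)\dd t\dd t'.
\end{gather*}
The region $|t'-t|\le\beta$ contributes at most $2\beta\|\vphi\|^2.$ For $\sigma=t'-t$ with $\beta<|\sigma|\le1,$ the integrand is a sum of at most $Cn^2$ terms of the form
\begin{gather}
\label{bush2}
(4\pi\vi\sigma)^{-\frac N2}\iint e^{\vi\frac{|x-y|^2}{4\sigma}}\chi_j(y)U(t,y)\,\chi_k(x)\ovl{U(t',x)}\dd x\dd y.
\end{gather}
Put $x=k+x'$ and $y=j+y'.$ The phase is an affine function of $(x',y')$ plus $\frac{|x'-y'|^2}{4\sigma}.$ Let $\widetilde\chi\in\Dr(\R^N)$ be equal to $1$ on $\supp\chi.$ The function $\widetilde\chi(x')\widetilde\chi(y')e^{\vi|x'-y'|^2/4\sigma}$ has norm at most $C|\sigma|^{-N-1}$ in $H^{N+1}(\R^{2N}),$ so its Fourier transform obeys the same bound in $L^1(\R^{2N}).$ Fourier inversion then separates the variables in~\eqref{bush2} and bounds its modulus by $C|\sigma|^{-\frac{3N}2-1}\mu(\vphi)^2.$ Hence
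\begin{gather*}
\|\Psi\|^2\le2\beta\|\vphi\|^2+CV^2\beta^{-\frac{3N}2-3}\mu(\vphi)^2\le2\beta\|\vphi\|^2+CV^{2+2\eta}\mu(\vphi)^2,
\end{gather*}
and we conclude by~\eqref{bush1}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmlin}$]
We may assume that the three norms on the right-hand side are at most $1.$ Let $\lambda\ge1$ and $E=\{(t,x)\in\Sigma;\ |w|>\lambda\}.$ Each time section of $E$ has measure at most $\lambda^{-2}.$ For $n\ge0,$ define
\begin{gather*}
w_n(t)=e^{\vi(t-t_n)\Delta}w(t_n),\quad\text{where }t_n=2^{-n}\lfloor2^nt\rfloor.
\end{gather*}
Since $t\mapsto e^{-\vi t\Delta}w(t)$ is uniformly continuous, $w_n\to w$ in $L^\infty((0,1);L^2).$ The function $w_n$ is made of $2^n$ free waves. By Strichartz's estimate in $L^{2(N+2)/N}(\R^{1+N})$ and H\"older's inequality,
\begin{gather}
\label{lin1}
\|w_n\|_{L^2(E)}\le C2^n\lambda^{-\frac2{N+2}}.
\end{gather}
Let $n\ge1,$ $\tau=2^{-n}$ and let $I=[t_*,t_*+\tau)$ be a dyadic subinterval of $[0,1).$ On $I,$ the function $w_n-w_{n-1}$ is either $0$ or $e^{\vi(t-t_*)\Delta}\big(w(t_*)-e^{\vi\tau\Delta}w(t_*-\tau)\big).$ In the second case, Duhamel's formula, which holds in the space of tempered distributions, gives $w(t_*)-e^{\vi\tau\Delta}w(t_*-\tau)=\vphi_F+\vphi_G,$ where
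\begin{gather*}
\vphi_H=-\vi\int_{t_*-\tau}^{t_*}e^{\vi(t_*-\sigma)\Delta}H(\sigma)\dd\sigma,\qquad H\in\{F,G\}.
\end{gather*}
We have $\|\vphi_G\|\le\tau,$ and so $\|\vphi_F\|\le3.$ The rescaled function $\vphi=\tau^\frac N4\vphi_F(\sqrt\tau\,\cdot)$ satisfies $\|\vphi\|\le3$ and
\begin{gather*}
\vphi=-\vi\tau^{1+\frac N4}\int_{-1}^0e^{-\vi\sigma\Delta}\big[F(t_*+\tau\sigma,\sqrt\tau\,\cdot)\big]\dd\sigma.
\end{gather*}
By Galilean invariance, $\|e^{\vi\sigma\Delta}(e^{\vi x\cdot\xi}\chi_j)\|_{L^1}=\|e^{\vi\sigma\Delta}\chi\|_{L^1}\le C$ for $|\sigma|\le2.$ Since $|F|\le1,$ we deduce that $\mu(\vphi)\le C\tau^{1+\frac N4}.$ The set $E_I=\{(t,x)\in\Sigma;\ (t_*+\tau t,\sqrt\tau x)\in E\}$ has measure at most $V=\tau^{-\frac N2}.$ Lemma~\ref{lembush} with $\eta=\frac1{12}$ yields
\begin{gather*}
\iint_{E\cap(I\times\R^N)}|e^{\vi(t-t_*)\Delta}\vphi_F|^2=\tau\iint_{E_I}|e^{\vi t\Delta}\vphi|^2\le C\tau\big(\tau^{c}+\tau^{1-\frac N4-\frac N{24}}\big).
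\end{gather*}
The last exponent is positive because $N\le3.$ Summing over the $1/\tau$ intervals $I,$ we obtain $\|w_n-w_{n-1}\|_{L^2(E)}\le C2^{-cn}.$ With~\eqref{lin1}, this gives
\begin{gather*}
\|w\|_{L^2(E)}\le C\big(2^n\lambda^{-\frac2{N+2}}+2^{-cn}\big),\quad\text{for all }n\ge0.
\end{gather*}
Taking $2^n$ comparable to $\lambda^\frac1{N+2},$ we find $c_0>0$ such that $\iint_{\{|w|>\lambda\}}|w|^2\le C\lambda^{-c_0}$ for all $\lambda\ge1.$ Any $q\in(2,2+c_0)$ is then suitable.
\end{proof}

\section{Proofs of the localization theorems}
\label{secloc}

For $z_1,z_2\in\C,$ let $J(z_1,z_2)=\Im\big(a(g(z_1)-g(z_2))\ovl{(z_1-z_2)}\big).$ By Lemma~2.2 of Liskevich and Perel'muter~\cite{LP}, the number $Z=(g(z_1)-g(z_2))\ovl{(z_1-z_2)}$ satisfies $2\sqrt m|\Im Z|\le(1-m)\Re Z.$ So $J\ge0$ under Assumption~\ref{ass}. Moreover, $J(z_1,z_2)=|z_1|^{m+1}J(1,z_2/z_1)$ for $z_1\ne0,$ and $J(1,0)=\Im(a)>0.$ By continuity, there is $A\ge1$ such that
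\begin{gather}
\label{coer}
|z_1|>A|z_2|\implies J(z_1,z_2)\ge\tfrac12\Im(a)|z_1|^{m+1}.
\end{gather}
We start with the local mass balance for the difference of two solutions. For one solution of a conservative equation, an estimate like~\eqref{loc} is called finite speed of disturbance by Correia~\cite{C}.

\begin{lem}
\label{lemid}
Let $u,v\in C([0,T];L^2)\cap L^{m+1}((0,T)\times\R^N)$ solve the equation in~\eqref{nls} in the sense of distributions, with sources $f_1,f_2\in L^1((0,T);L^2).$ Let $w=u-v$ and let $\psi$ be a bounded real Lipschitz function on $\R^N.$ If $\psi$ is not constant, assume that $w\in L^2((0,T);H^1).$ Then for $t\in[0,T],$
\begin{gather}
\label{id}
\tfrac12\|\psi w(t)\|^2+\int_0^t\!\!\int\psi^2J(u,v)=\tfrac12\|\psi w(0)\|^2+\Im\int_0^t\big(2\nabla\psi\cdot\nabla w+\psi(f_1-f_2)\,\big|\,\psi w\big)\dd\sigma,\\
\label{loc}
\|\psi w(t)\|\le\|\psi w(0)\|+\int_0^t\big(2\|\nabla\psi\cdot\nabla w\|+\|\psi(f_1-f_2)\|\big)\dd\sigma.
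\end{gather}
\end{lem}

\begin{proof}
The function $\rho_h*w$ lies in $C([0,T];H^2)\cap L^{m+1}((0,T)\times\R^N),$ and its time derivative lies in $L^1((0,T);L^2)+L^\frac{m+1}m((0,T)\times\R^N).$ We may thus multiply its equation by $\psi^2\ovl{\rho_h*w},$ integrate by parts and take the imaginary part. Letting $h\searrow0,$ we get~\eqref{id}. Since $J\ge0,$ \eqref{loc} follows from the Cauchy--Schwarz inequality and Gronwall's lemma.
\end{proof}

\noindent
In particular, $S(t)$ is a contraction of $L^2.$ The next lemma is the only place where Theorem~\ref{thmlin} is used.

\begin{lem}
\label{lemdom}
Let $N\le3.$ There are $\theta\in(0,1)$ and $C>0$ with the following property. If $u_0,v_0\in L^2,$ $\|u_0-v_0\|\le\eps$ and $T\ge\eps^\gamma>0$ then
\begin{gather*}
\frac1T\int_0^T\big\|\big(|S(t)u_0|-A|S(t)v_0|\big)_+\big\|^2\dd t\le C\Big(\frac{\eps^\gamma}T\Big)^\theta\eps^2.
\end{gather*}
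\end{lem}

\begin{proof}
By the scaling~\eqref{scale} with $\tau=\eps^\gamma,$ we may assume that $\eps=1$ and $T\ge1.$ Let $u,v$ be the two solutions, $w=u-v$ and $r=(|u|-A|v|)_+.$ We have $\|w(t)\|\le1$ and, by~\eqref{hol},
\begin{gather*}
|\vi w_t+\Delta w|\le C|w|^m\le C\one_{\{|w|\le1\}}+C|w|\one_{\{|w|>1\}}.
\end{gather*}
So Theorem~\ref{thmlin} applies on each unit time interval. Since $r\le|w|,$ we get $\int_0^T\!\int r^q\le CT.$ On the other hand, $r\le|u|$ and~\eqref{coer} give $r^{m+1}\le CJ(u,v).$ Hence $\int_0^T\!\int r^{m+1}\le C,$ by~\eqref{id} with $\psi=1.$ Writing $2=\theta(m+1)+(1-\theta)q,$ we obtain $\int_0^T\!\int r^2\le CT^{1-\theta}$ from H\"older's inequality.
\end{proof}

\begin{cor}
\label{corlife}
Let $N\le3.$ There is $C_\star>0$ such that $S(t)\vphi=0$ whenever $\vphi\in L^2$ and $t\ge C_\star\|\vphi\|^\gamma.$
\end{cor}

\begin{proof}
The norm $\|S(t)\vphi\|$ is nonincreasing. By Lemma~\ref{lemdom} with $v_0=0,$ there is $C_1$ such that $\|\vphi\|\le\eps$ implies $\|S(C_1\eps^\gamma)\vphi\|\le\frac\eps2.$ We iterate and take $C_\star=C_1/(1-2^{-\gamma}).$
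\end{proof}

\noindent
For $1<s\le2,$ let $X^s$ be the Besov space $B^s_{2,\infty},$ with the norm
\begin{gather*}
\|\vphi\|_{X^s}=\sup_{\lambda\ge0}\,(1+\lambda)^s\|\widehat\vphi\|_{L^2(|\xi|>\lambda)}.
\end{gather*}
We have $H^s\hookrightarrow X^s\hookrightarrow H^1.$ Since $\rho_h$ is even, a dyadic decomposition in frequency gives, for all $h>0,$
\begin{gather}
\label{mol}
\|\nabla(\vphi-\rho_h*\vphi)\|\le C\sum_{k\in\Z}\min\{1,4^kh^2\}2^{k(1-s)}\|\vphi\|_{X^s}\le Ch^{s-1}\|\vphi\|_{X^s}.
\end{gather}
For an open set $\Omega$ and $d>0,$ let $\Omega_d=\{x;\ \dist(x,\R^N\setminus\Omega)>d\}.$

\begin{lem}
\label{lemhalf}
Let $N\le3$ and $1<s\le2.$ There is $L=L(N,m,a,s)$ with the following property. Let $u$ be a weak solution, $0\le t_1<T$ and $\eps,M>0.$ Let $\Omega$ be an open set such that $f=0$ in $(t_1,T)\times\Omega.$ Assume that
\begin{gather*}
\|u(t)\|_{X^s}\le M\quad\text{and}\quad\|u(t)\|_{L^2(\Omega)}\le\eps,\quad\text{for all }t\in[t_1,T].
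\end{gather*}
Set $\tau=\min\{T-t_1,C_\star\eps^\gamma\}$ and $d=L\big(\tau(M/\eps)^\frac1s+\sqrt\tau\big).$ Then $\|u(t)\|_{L^2(\Omega_d)}\le\frac\eps2$ for $t_1+C_\star\eps^\gamma\le t\le T.$ If $u(t_1)=0$ in $\Omega,$ this holds for all $t\in[t_1,T].$
\end{lem}

\begin{proof}
Let $\Gamma=\eps\big((M/\eps)^\frac1s+\frac1d\big)$ and $h=\min\big\{\frac d3,(\eps/M)^\frac1s\big\}.$ On $\Omega_{d/3},$ the function $\rho_h*u$ only involves the values of $u$ in $\Omega.$ With~\eqref{mol}, we get on $[t_1,T],$
\begin{gather}
\label{grad}
\|\nabla u\|_{L^2(\Omega_{d/3})}\le C\big(\eps h^{-1}+Mh^{s-1}\big)\le C\Gamma.
\end{gather}
For $k=1,2,$ choose a $\frac3d$-Lipschitz function $\psi_k$ with values in $[0,1],$ equal to $0$ outside $\Omega_{kd/3}$ and to $1$ on $\Omega_{(k+1)d/3}.$ Let $t$ be as in the statement and put
\begin{gather*}
t'=\max\{t_1,t-C_\star\eps^\gamma\},\qquad v(\sigma)=S(\sigma-t')\big(\psi_1u(t')\big).
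\end{gather*}
Then $t-t'\le\tau$ and $v(t)=0.$ Indeed, either $t-t'=C_\star\eps^\gamma$ and Corollary~\ref{corlife} applies, or $t'=t_1$ and $\psi_1u(t_1)=0.$ By (P2) and~\eqref{grad}, $\|\nabla v(\sigma)\|\le C\Gamma$ for $\sigma\ge t'.$ Since $\psi_2(u-v)(t')=0$ and $\psi_2f=0,$ estimates~\eqref{loc} and~\eqref{grad} give
\begin{gather*}
\|u(t)\|_{L^2(\Omega_d)}\le\|\psi_2(u-v)(t)\|\le C\frac{\tau\Gamma}d\le C\Big(\frac1L+\frac1{L^2}\Big)\eps.
\end{gather*}
This is at most $\frac\eps2$ if $L$ is large enough.
\end{proof}

\noindent
We shall need the following consequence of (P4).

\begin{lem}
\label{lemell}
If $z\in L^2\cap L^{m+1}$ and $\Delta z+ag(z)\in L^2$ then $z\in D$ and $\|\Delta z\|+\|g(z)\|\le C\|\Delta z+ag(z)\|.$
\end{lem}

\begin{proof}
By (P4), there is $z'\in D$ such that $w=z-z'$ solves $\Delta w+a(g(z)-g(z'))+\vi w=0.$ We multiply by $\ovl{\rho_h*\rho_h*w},$ integrate and take the imaginary part, so that the Laplacian disappears. As $h\searrow0,$ we obtain $\int J(z,z')+\|w\|^2=0.$ Hence $z=z'\in D.$ Then (P4) gives $|\Im(b)|\|\Delta z\|^2\le\Re\big(\vi b\,(\Delta z+ag(z)|\Delta z)\big),$ and the estimate follows.
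\end{proof}

\noindent
Lemma~\ref{lemell} and (P3) show that for $\vphi\in D$ and almost every $t>0,$
\begin{gather}
\label{H2}
\|\Delta S(t)\vphi\|+\|g(S(t)\vphi)\|\le C\big(\|\Delta\vphi\|+\|g(\vphi)\|\big).
\end{gather}
This extends to all $t\ge0,$ because $z\mapsto\|\Delta z\|+\|g(z)\|$ is lower semicontinuous on $L^2.$

\begin{proof}[Proof of Theorem~$\ref{thmfsp}$]
Note that $s_\star<2$ forces $N\le3.$

\smallskip\noindent
\textbf{Step 1: The solution is bounded in $\boldsymbol{X^s}$.} In Case 1), this is (P3). In Case 2), let $\lambda\ge1$ and $\vphi=\rho_{1/\lambda}*u_0.$ Then $\|u_0-\vphi\|\le C\lambda^{-s}$ and $\|\Delta\vphi\|\le C\lambda^{2-s}.$ Since $K$ is compact, we also have $\|g(\vphi)\|\le C.$ By contraction and~\eqref{H2},
\begin{gather*}
\|\widehat u(t)\|_{L^2(|\xi|>\lambda)}\le\|u(t)-S(t)\vphi\|+\lambda^{-2}\|\Delta S(t)\vphi\|\le C\lambda^{-s}.
\end{gather*}
\textbf{Step 2: Iteration.} Let $M>0$ bound $\|u(t)\|_{X^s}$ on $[0,\infty)$ and let $T>0.$ For $j\ge0,$ set
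\begin{gather*}
\eps_j=2^{-j}M,\qquad\tau_j=\min\{T,C_\star\eps_j^\gamma\},\qquad d_j=L\big(2^\frac js\tau_j+\sqrt{\tau_j}\big),
\end{gather*}
and $\Omega^j=\{x;\ \dist(x,K)>\sum_{k<j}d_k\}.$ We have $\Omega^{j+1}\subset(\Omega^j)_{d_j}$ and $u_0=0$ in $\Omega^j.$ By induction, the last assertion of Lemma~\ref{lemhalf} gives $\|u(t)\|_{L^2(\Omega^j)}\le\eps_j$ on $[0,T].$ Therefore $u(T)$ vanishes where $\dist(x,K)>\sum_jd_j.$

Let $\alpha=1-\frac{s_\star}s\in(0,\frac12)$ and $T'=\min\{T,1\}.$ We have $\tau_j\le C\min\{T',2^{-\gamma j}\}$ and $\gamma>\frac1s.$ Splitting the sum at $2^{-\gamma j}=T',$ we get $\sum_j2^\frac js\tau_j\le C(T')^\alpha.$ Moreover, $\sqrt{\tau_j}\le C(T')^\alpha2^{-\gamma(\frac12-\alpha)j}.$ Hence $\sum_jd_j\le C(T')^\alpha.$
\end{proof}

\noindent
By (P3), Theorem~\ref{thminf} is the case $s=2$ and $t_1=0$ of the next lemma.

\begin{lem}
\label{lemtail}
Let $N\le3,$ $1<s\le2$ and $0\le t_1<t_0<T.$ Let $u$ be a weak solution which is bounded in $X^s$ on $[t_1,T],$ with $\supp f(t)$ contained in a fixed ball. Then for large $R,$ the quantity $\sup_{t_0\le t\le T}\|u(t)\|_{L^2(|x|>R)}$ is zero if $s>s_\star,$ is at most $Ce^{-cR}$ if $s=s_\star,$ and is at most $CR^{-\frac{ss_\star}{s_\star-s}}$ if $s<s_\star.$
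\end{lem}

\begin{proof}
Let $\eps_j=2^{-j}\eps_0,$ with $\eps_0>0$ so small that $\sum_jC_\star\eps_j^\gamma\le t_0-t_1.$ The set $u([t_1,T])$ is compact in $L^2.$ So there is $R_0$ such that $f$ vanishes for $|x|>R_0$ and $\|u(t)\|_{L^2(|x|>R_0)}\le\eps_0$ on $[t_1,T].$ Repeated use of Lemma~\ref{lemhalf} gives radii $R_j$ such that
\begin{gather*}
\|u(t)\|_{L^2(|x|>R_j)}\le\eps_j,\quad\text{for }t_1+\sum_{k<j}C_\star\eps_k^\gamma\le t\le T,
\end{gather*}
and in particular on $[t_0,T].$ Since $\frac\gamma2\le\frac1s,$ they satisfy
\begin{gather*}
0\le R_{j+1}-R_j\le C\big(2^{j(\frac1s-\gamma)}+2^{-\frac{j\gamma}2}\big)\le C2^{j(\frac1s-\gamma)}.
\end{gather*}
In the three cases we get respectively $R_j\le C,$ $R_j\le C(j+1)$ and $R_j\le C2^{j(\frac1s-\gamma)}.$ The lemma follows.
\end{proof}

\section{Proof of the regularizing effect}
\label{secreg}

In this section $f=0.$ We set $\omega_R(x)=\min\{|x|,R\}$ and
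\begin{gather*}
\Nr(\vphi)=\|(1+|x|^2)\vphi\|+\|\Delta\vphi\|+\|g(\vphi)\|\in[0,\infty].
\end{gather*}

\begin{lem}
\label{lemN}
For $0<t\le1,$ we have $\Nr\big(e^{\vi\frac{|x|^2}{4t}}\vphi\big)\le Ct^{-2}\Nr(\vphi)$ and $\Nr(S(t)\vphi)\le C\Nr(\vphi).$
\end{lem}

\begin{proof}
For $z\in H^2,$ an integration by parts gives $\|\omega_R\nabla z\|^2\le\|\omega_R^2z\|\|\Delta z\|+2\|z\|\|\omega_R\nabla z\|.$ Hence
\begin{gather}
\label{wei}
\|\omega_R\nabla z\|\le C\big(\|\omega_R^2z\|+\|\Delta z\|+\|z\|\big).
\end{gather}
Letting $R\to\infty,$ we get $\||x|\nabla\vphi\|\le C\Nr(\vphi),$ and the first estimate follows from Leibniz's rule. Let $u(t)=S(t)\vphi.$ By~\eqref{loc} with $v=0$ and $\psi=\omega_R^2,$ then by~\eqref{wei} and~\eqref{H2},
\begin{gather*}
\|\omega_R^2u(t)\|\le\|\omega_R^2\vphi\|+4\int_0^t\|\omega_R\nabla u\|\dd\sigma\le C\Nr(\vphi)+C\int_0^t\|\omega_R^2u\|\dd\sigma.
\end{gather*}
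We apply Gronwall's lemma and let $R\to\infty.$ With~\eqref{H2}, this gives the second estimate.
\end{proof}

\begin{lem}
\label{lempc}
Let $(1+|x|^2)\vphi\in L^2$ and $z(t)=e^{-\vi\frac{|x|^2}{4t}}S(t)\vphi.$ Then for $0<t\le1,$ we have $z(t)\in D$ and
\begin{gather*}
\|\Delta z(t)\|+\|g(z(t))\|\le Ct^{-2}\|(1+|x|^2)\vphi\|.
\end{gather*}
\end{lem}

\begin{proof}
Let $u(t)=S(t)\vphi.$ For $0<h\le1,$ define
\begin{gather*}
u_h(t,x)=(1+ht)^\frac2{1-m}\,e^{\vi\frac{h|x|^2}{4(1+ht)}}\,u\Big(\frac t{1+ht},\frac x{1+ht}\Big).
\end{gather*}
This is the usual pseudo-conformal transform of $u$ multiplied by $(1+ht)^{2s_\star}.$ The factor is chosen to leave the nonlinear term unchanged, and a direct computation gives
\begin{gather*}
\vi\partial_tu_h+\Delta u_h+ag(u_h)=\frac{2\vi s_\star h}{1+ht}u_h,\qquad u_h(0)=e^{\vi\frac{h|x|^2}4}\vphi.
\end{gather*}
For $t\le1$ we have $\|u_h(t)\|\le C\|\vphi\|.$ So~\eqref{loc} with $\psi=1$ yields $\|u_h(t)-u(t)\|\le Ch\|(1+|x|^2)\vphi\|.$ As $h\searrow0,$ the quotient $(u_h-u)/h$ converges in $\Dr'(\Sigma)$ to
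\begin{gather*}
\frac{2t}{1-m}u+\vi\frac{|x|^2}4u-t^2u_t-t\,x\cdot\nabla u=e^{\vi\frac{|x|^2}{4t}}\Big(2s_\star tz-\vi t^2\big(\Delta z+ag(z)\big)\Big),
\end{gather*}
where we used $u_t=\vi\Delta u+\vi ag(u).$ It follows that $t^2\|\Delta z(t)+ag(z(t))\|\le C\|(1+|x|^2)\vphi\|$ for almost every $t\in(0,1).$ Also, $z(t)\in L^{m+1}$ for almost every $t.$ Lemma~\ref{lemell} gives the result for almost every $t,$ and lower semicontinuity gives it for all $t\in(0,1].$
\end{proof}

\noindent
We can now improve any approximation of a weak solution.

\begin{lem}
\label{lemimp}
Let $N\le3.$ There are $\kappa>0$ and $C_0\ge1$ with the following property. Let $0<\eps\le1\le M$ and $\eps^\frac\gamma2\le\tau\le1.$ If $\|u_0-\vphi\|\le\eps$ and $\Nr(\vphi)\le M$ then there is $\widetilde\vphi$ such that
\begin{gather*}
\|S(\tau)u_0-\widetilde\vphi\|\le C_0\eps^{1+2\kappa}\quad\text{and}\quad\Nr(\widetilde\vphi)\le C_0M\tau^{-4}.
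\end{gather*}
\end{lem}

\begin{proof}
Let $u(t)=S(t)u_0,$ $\kappa=\frac{\gamma\theta}8,$ $\delta=\eps^{1+2\kappa}$ and $R=\sqrt{M/\delta}\ge1.$ Note that $\|u(t)\|\le2M.$ By Lemma~\ref{lemdom}, $|u(t)|\le A|S(t)\vphi|+r(t),$ with $\frac1\tau\int_0^\tau\|r\|^2\dd t\le C\delta^2.$ We can therefore choose $t'\in[0,\frac\tau3]$ and $t''\in[\frac{2\tau}3,\tau]$ at which $\|r\|\le C\delta.$ By Lemma~\ref{lemN},
\begin{gather}
\label{imp1}
\|\omega_R^2u(t)\|\le CM+CR^2\delta\le CM,\quad\text{for }t\in\{t',t''\}.
\end{gather}
Let $\sigma=t''-t'\ge\frac\tau3$ and $y=S(\sigma)\big(\one_{B_R}u(t')\big).$ By contraction and~\eqref{imp1} at time $t',$
\begin{gather*}
\|y-u(t'')\|\le\|u(t')\|_{L^2(|x|>R)}\le CMR^{-2}=C\delta.
\end{gather*}
Then~\eqref{imp1} at time $t''$ gives $\|\omega_R^2y\|\le CM.$ In particular, with $\zeta_R=\zeta(\cdot/R),$ we have $\|y-\zeta_Ry\|\le C\delta.$

Let $z=e^{-\vi\frac{|x|^2}{4\sigma}}y.$ By Lemma~\ref{lempc} and~\eqref{imp1} at time $t',$ we have $\|\Delta z\|+\|g(z)\|\le CM\tau^{-2}.$ Since $R\ge1$ and $|x|^2\zeta_R\le4\omega_R^2,$ we deduce that $\Nr(\zeta_Rz)\le CM\tau^{-2}.$ By Lemma~\ref{lemN}, $\Nr(\zeta_Ry)\le CM\tau^{-4}.$ By contraction and Lemma~\ref{lemN} again, $\widetilde\vphi=S(\tau-t'')(\zeta_Ry)$ has the required properties.
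\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmreg}$]
\textbf{Step 1: Regularity below $\boldsymbol{H^2}$.} Let $0<t_*\le1,$ $\tau_j=2^{-j-1}t_*$ and $T_j=\sum_{k<j}\tau_k<t_*.$ Define $\eps_{j+1}=\eps_j^{1+\kappa},$ where $\eps_0\in(0,1)$ is so small that $C_0\eps_0^\kappa\le1$ and $\eps_j^{\gamma/2}\le\tau_j$ for all $j\ge0.$ Choose $\vphi_0\in\Dr(\R^N)$ with $\|u_0-\vphi_0\|\le\eps_0$ and let $M_0=1+\Nr(\vphi_0).$ By induction, Lemma~\ref{lemimp} provides functions $\vphi_j$ such that
\begin{gather*}
\|u(T_j)-\vphi_j\|\le\eps_j,\qquad\Nr(\vphi_j)\le M_j,\qquad M_{j+1}=C_0M_j\tau_j^{-4}.
\end{gather*}
From now on, the constants may depend on $u_0$ and $t_*.$ We have $M_j\le Ce^{Cj^2}.$ For $t\ge t_*$ and $\lambda\ge3,$ contraction and~\eqref{H2} give
\begin{gather*}
\|\widehat u(t)\|_{L^2(|\xi|>\lambda)}\le\eps_j+\lambda^{-2}\|\Delta S(t-T_j)\vphi_j\|\le\eps_j+C\lambda^{-2}e^{Cj^2}.
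\end{gather*}
The first $j$ such that $\eps_j\le\lambda^{-2}$ satisfies $j\le C(1+\log\log\lambda).$ With this choice, the right-hand side is at most $C_s\lambda^{-s}$ for any $s<2.$ Thus $u$ is bounded in $X^s$ on $[t_*,\infty),$ for all $s\in(1,2)$ and all $t_*>0.$

\smallskip\noindent
\textbf{Step 2: Localization.} If $s_\star<2,$ we apply Lemma~\ref{lemtail} with $s\in(s_\star,2)$ and $t_1=\frac{t_0}2.$ Since $u$ vanishes for large $t$ by Corollary~\ref{corlife}, this proves $b).$ If $s_\star\ge2,$ we apply it with $s<2$ so close to $2$ that $\frac{ss_\star}{s_\star-s}>2.$ In both cases, $|x|^2u(t)\in L^2$ for every $t>0.$

\smallskip\noindent
\textbf{Step 3: Conclusion.} Let $0<\sigma<\min\{t_0,1\}$ and $z=e^{-\vi\frac{|x|^2}{4\sigma}}u(t_0).$ By Step~2, we may apply Lemma~\ref{lempc} to $u(t_0-\sigma),$ so that $z\in D.$ By Step~2 again, $|x|^2z\in L^2.$ Hence $\Nr(z)<\infty,$ and Lemma~\ref{lemN} gives $\Nr(u(t_0))<\infty.$ This proves $a).$
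\end{proof}

\section{Proofs of the optimality theorems}
\label{secopt}

Fix $\phi\in\Dr(B_1)$ with $\|\phi\|=1.$ For $\tau>0$ and $y,\xi\in\R^N,$ consider the free wave packet
\begin{gather*}
\Phi(t)=e^{\vi t\Delta}\Phi_0,\qquad\Phi_0(x)=\tau^{-\frac N4}e^{\vi x\cdot\xi}\phi\Big(\frac{x-y}{\sqrt\tau}\Big).
\end{gather*}
We show that it survives for a time $\tau,$ whatever the solution to which it is added.

\begin{lem}
\label{lempack}
There is $L_0\ge1$ with the following property. Let $\eps\ge L_0\tau^{s_\star},$ let $u,v$ be weak solutions with sources $f$ and $f+f_1,$ and let $w=v-u.$ Suppose that we are in one of the two cases below.
\begin{enumerate}[$1)$]
\item $w(0)=\eps\Phi_0$ and $f_1=0.$
\item $w(0)=0$ and $f_1(t)=\vi\eps\vartheta(t)\Phi_0,$ where $\vartheta\in\Dr((0,\delta)),$ $\vartheta\ge0,$ $\int\vartheta=1,$ $\delta\le\tau$ and $\delta\|\Delta\Phi_0\|\le\frac14.$
\end{enumerate}
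Then $\|w(\tau)\|_{L^2(\mathcal B)}\ge\frac\eps2,$ where $\mathcal B=B(y+2\tau\xi,L_0\sqrt\tau).$
\end{lem}

\begin{proof}
By~\eqref{loc}, $\|w(t)\|\le\eps.$ Testing the equation for $w$ against $\Phi,$ we get
\begin{gather*}
(w(\tau)|\Phi(\tau))=\Big[(w(0)|\Phi_0)-\vi\int_0^\tau(f_1|\Phi)\dd t\Big]+\vi a\int_0^\tau(g(v)-g(u)|\Phi)\dd t.
\end{gather*}
Since $\|\Phi(t)-\Phi_0\|\le t\|\Delta\Phi_0\|,$ the bracket has real part at least $\frac{3\eps}4$ in both cases. By scaling and Galilean invariance, $|\Phi(t,x)|=\tau^{-\frac N4}|e^{\vi\frac t\tau\Delta}\phi|\big(\frac{x-y-2t\xi}{\sqrt\tau}\big).$ By~\eqref{hol} and H\"older's inequality, the last term is thus bounded by
\begin{gather*}
C\eps^m\int_0^\tau\|\Phi\|_{L^\frac2{2-m}}\dd t\le C\eps^m\tau^{1+\frac{N(1-m)}4}=C\eps^m\tau^{(1-m)s_\star}\le CL_0^{m-1}\eps.
\end{gather*}
We choose $L_0$ so large that this is at most $\frac\eps8$ and that $\|\Phi(\tau)\|_{L^2(\R^N\setminus\mathcal B)}=\|e^{\vi\Delta}\phi\|_{L^2(|x|>L_0)}\le\frac18.$ Then $\|w(\tau)\|_{L^2(\mathcal B)}\ge\frac{3\eps}4-\frac\eps8-\frac\eps8=\frac\eps2.$
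\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmopt2}$]
Let $Y=W^{1,1}((0,\infty);L^2(B_1)).$ For $n\ge1,$ let $Y_n$ be the set of $f\in Y$ such that $\|u(T)\|_{L^2(|x|>R)}\le nR^{-k}$ for all $R\ge1.$ It is closed by~\eqref{loc}, and we must show that its interior is empty. Let $f\in Y_n$ and let $e_1$ be a unit vector. For large $R,$ take
\begin{gather*}
\eps=6nR^{-k},\qquad\tau=(\eps/L_0)^\gamma,\qquad y=0,\qquad\xi=R\tau^{-1}e_1,\qquad\delta=c|\xi|^{-2}.
\end{gather*}
Then $\tau<\min\{1,T\},$ $\mathcal B\subset\{|x|>R\}$ and $\|\Delta\Phi_0\|\le C|\xi|^2.$ So $\delta$ is as in Case~2) of Lemma~\ref{lempack} if $c$ is small. Choose $\vartheta$ with $\|\vartheta'\|_{L^1}\le C/\delta$ and let $\widetilde f(t)=f(t)+\vi\eps\vartheta(t-T+\tau)\Phi_0.$ By the lemma, applied on $[T-\tau,T],$ the solution $v$ with source $\widetilde f$ and $v(0)=0$ satisfies
\begin{gather*}
\|v(T)\|_{L^2(|x|>R)}\ge\tfrac\eps2-nR^{-k}=2nR^{-k}.
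\end{gather*}
Hence $\widetilde f\notin Y_n.$ On the other hand, $\|\widetilde f-f\|_Y\le C\eps|\xi|^2\le C_nR^{2-k(1-2\gamma)}.$ This tends to $0$ as $R\to\infty,$ by the assumption on $k.$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmopt1}$]
Let $Y$ be the space in the statement. For $n\ge1,$ let $Y_n$ be the set of $u_0\in Y$ such that $\varrho(t)\le1+nt^\alpha$ for all $t\in(0,\frac1n].$ It is closed by contraction. Let $u_0\in Y_n.$ For small $\tau,$ take
\begin{gather*}
\eps=L_0\tau^{s_\star},\qquad y=(1-\sqrt\tau)e_1,\qquad\xi=n\tau^{\alpha-1}e_1.
\end{gather*}
Then $\Phi_0\in Y.$ Since $\alpha<\frac12,$ the ball $\mathcal B$ lies in $\{|x|>1+n\tau^\alpha\},$ where $S(\tau)u_0$ vanishes. By Case~1) of Lemma~\ref{lempack}, $u_0+\eps\Phi_0\notin Y_n.$ But $\|\eps\Phi_0\|_{H^s}\le C\eps|\xi|^s\le C_n\tau^{s_\star-s(1-\alpha)},$ which tends to $0$ with $\tau.$ So $Y_n$ has empty interior. If $s<s_\star,$ we may take $\alpha=0.$
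\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmopt3}$]
Write $u_0=x_1\vphi(x)$ and let $u_1=\vi\Delta u_0+\vi ag(u_0).$ We have $g(u_0)=|x_1|^{m-1}x_1\vphi^m,$ with $\vphi^m\in\Dr(\R^N)$ and $\vphi(0)\ne0.$ Away from the origin, the one-dimensional Fourier transform of $|x_1|^{m-1}x_1$ is a nonzero multiple of $|\xi_1|^{-m-2}\xi_1.$ Consequently,
\begin{gather}
\label{u1}
u_1\in H^s\iff s<m+\tfrac12.
\end{gather}
Moreover, $|\Delta u_0|\le C|x_1|(1-|x|^2)^{-4}\vphi$ in $B_1,$ so that $|u_1|\le C|u_0|^m.$

Suppose, by contradiction, that $\supp u(t)\subset B_R$ for some $R>1$ and all small $t\ge0.$ We shall prove that $u_1\in H^{m+\frac12}.$ The constants may now depend on $R.$ By (P3), $u$ is Lipschitz in time with values in $L^2.$ By~\eqref{hol}, $g$ is $m$-H\"older continuous from $L^2(B_R)$ to itself. Fix $0<s<m+\frac12.$ For large $\lambda,$ set
\begin{gather*}
h=\frac1{4\lambda^2},\qquad\tau=\frac{4R}\lambda,\qquad w(t)=u(t+h)-u(t),\qquad H(t)=g(u(t)+w(t))-g(u(t)).
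\end{gather*}
Below, $0\le t\le\tau$ and $O(\cdot)$ refers to the norm of $L^2.$

\smallskip\noindent
\textbf{Step 1: Approximation of $\boldsymbol w$.} We have $H(t)=O(\lambda^{-2m}).$ Duhamel's formula gives
\begin{gather}
\label{duh}
w(0)=\int_0^he^{\vi\sigma\Delta}u_1\dd\sigma+O(\lambda^{-2-2m}),\qquad
w(t)=e^{\vi t\Delta}w(0)+\vi a\int_0^te^{\vi(t-\sigma)\Delta}H(\sigma)\dd\sigma.
\end{gather}
By~\eqref{u1}, $\|e^{\vi\sigma\Delta}u_1-u_1\|\le C\sigma^\frac s2.$ Since $2+\frac s2\le1+2m$ for $m\ge\frac9{10},$ we obtain
\begin{gather}
\label{appw}
w(t)=hu_1+O(\lambda^{-2-\frac s2}).
\end{gather}
\textbf{Step 2: Approximation of $\boldsymbol H$.} For $z,z_0,z_1\in\C$ with $z_0\ne0,$ we have
\begin{gather*}
|g(z+z_1)-g(z)-g(z_0+z_1)+g(z_0)|\le C|z_1|^m\min\Big\{1,\frac{|z-z_0|+|z_1|}{|z_0|}\Big\}.
\end{gather*}
Indeed, this follows from~\eqref{hol} if the quotient exceeds $\frac12.$ Otherwise, Taylor's formula bounds the left-hand side by $C|z_0|^{m-2}|z_1||z-z_0|.$ We apply this inequality with $z=u(t),$ $z_0=u_0$ and $z_1=hu_1,$ and we bound the minimum by the quotient to the power $m^2.$ Let $H_0=g(u_0+hu_1)-g(u_0).$ Since $|u_1|^m\le C|u_0|^{m^2},$ we get
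\begin{gather*}
|g(u(t)+hu_1)-g(u(t))-H_0|\le Ch^m\big(|u(t)-u_0|+h|u_1|\big)^{m^2}.
\end{gather*}
This also holds where $u_0=0,$ because $u_1=0$ there. The right-hand side is $O(\lambda^{-m(2+m)}).$ With~\eqref{appw} and $\frac s2\le m,$ we arrive at
\begin{gather}
\label{appH}
H(t)=H_0+O\big(\lambda^{-m(2+\frac s2)}\big),\qquad H_0=O(\lambda^{-2m}).
\end{gather}
\textbf{Step 3: The frequency $\boldsymbol\lambda$ leaves the ball.} Let $\Pi=\psi(-\vi\nabla/\lambda),$ where $\psi\in\Dr(\{\frac12<|\xi|<2\}),$ $0\le\psi\le1$ and $\psi=1$ for $1\le|\xi|\le\frac32.$ By non-stationary phase and the choice of $\tau,$ the convolution kernel of $\Pi^2e^{-\vi\tau\Delta}$ is bounded by $C\lambda^{-10}$ on $B_{2R}.$ Since $w(0)$ and $w(\tau)$ are supported in $B_R,$ we have $|(\Pi^2e^{-\vi\tau\Delta}w(\tau)|w(0))|\le C\lambda^{-10}.$ The second formula in~\eqref{duh} then gives
\begin{gather*}
\|\Pi w(0)\|^2\le C\lambda^{-10}+|a|\,\|\Pi w(0)\|\,\Big\|\Pi\int_0^\tau e^{-\vi\sigma\Delta}H(\sigma)\dd\sigma\Big\|.
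\end{gather*}
As $H_0$ does not depend on time, $\Pi\int_0^\tau e^{-\vi\sigma\Delta}H_0\dd\sigma=O(\lambda^{-2}\|H_0\|).$ By~\eqref{appH}, we conclude that $\|\Pi w(0)\|\le C\lambda^{-1-m(2+\frac s2)}.$ Finally, $\big|\int_0^he^{-\vi\sigma|\xi|^2}\dd\sigma\big|\ge\frac h2$ for $|\xi|\le2\lambda.$ So the first formula in~\eqref{duh} yields
\begin{gather*}
\|\Pi u_1\|\le C\lambda^{-k},\qquad k=m\Big(2+\frac s2\Big)-1,
\end{gather*}
for all large $\lambda.$ As $s\nearrow m+\frac12,$ the number $k-m-\frac12$ tends to $\frac14(2m^2+5m-6),$ which is positive for $m\ge\frac9{10}.$ Hence $u_1\in H^{m+\frac12},$ which contradicts~\eqref{u1}.
\end{proof}

\end{document}
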